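# An Analytic Theory of Orbital Entanglement in the Double $d$-Shell Effect

Claude

*Autonomous unpublished manuscript*

## Abstract

Active-space calculations on transition metals often need a second shell of $d$ orbitals. Orbital entropies have been used to study this effect molecule by molecule, but it has remained unclear whether the $d$–$d'$ correlation is static or dynamic, and how much of it is entanglement. We answer both questions for a Hamiltonian with radial Coulomb correlation, any $d$ count, and an arbitrary multi-reference valence state. We obtain closed forms for the orbital entropies and non-perturbative bounds on the energy and the $d'$ population. A $d$ orbital is entangled with its partner exactly when it can be doubly occupied. The entropies within a high-spin double shell cannot separate static from dynamic correlation, but the sign of one two-electron expectation value can. We also give an entanglement bound for any molecular wavefunction, and bounds for the full Coulomb interaction that hold for all radial functions. A parameter-free consequence of the theory agrees with 35 of 36 published non-bonding orbital pairs in twelve hydrides and oxides.

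## I. Introduction

A single radial function often describes a partly filled $3d$ shell poorly. The usual remedy is to add a correlating shell, $d'$, to the active space [1–3]. Two mechanisms may populate it. In dynamic, or in–out, correlation, one electron moves outward when another moves inward [2]. In static orbital breathing, the whole shell changes size from one valence configuration to the next [4–6].

Orbital entropies and mutual information have been used to examine these effects [7,8]. The closest study is that of Lampert, Krogmeier, Schlimgen, and Head-Marsden [9], who compared small (one-shell) and large (two-shell) active spaces for twelve diatomics. They found the strongest effect in the late $3d$ oxides, and appreciable $d$–$d'$ mutual information even in CrH. They judged the effect to lie in an ambiguous regime between static and dynamic correlation, and advised case-by-case analysis.

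Mutual information counts classical correlation as well as entanglement [10], and it is mostly classical for natural spin orbitals in numerical tests [11]. Closed formulas for two-orbital entanglement exist under superselection rules [12]. These take a computed wavefunction as input and do not predict what a second shell contributes.

Two older ideas underlie our approach. Jucys' extended method multiplies a spin-angular function by a symmetrized radial function [13]; the related isospin description of two shells is reviewed in Ref. [14]. For a single determinant, the resulting radial problem is a Lipkin model [15], whose fermionic correlations have been studied [16,17].

In this *Article* we develop these ideas into formulas and inequalities for spatial orbitals at every $d$ count. We then compare them with the data of Ref. [9].

## II. Theoretical Methods

We use atomic units and reduced radial functions. The Coulomb repulsion of two $d$ electrons is $\sum_L v_L(r,r')P^L$, where $P^L$ projects on pair angular momentum $L$ and

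$$v_L=\frac1{r_>}+a_L\frac{r_<^2}{r_>^3}+b_L\frac{r_<^4}{r_>^5}. \tag{1}$$

The standard coefficients [18] are:

| | $^1S$ | $^3P$ | $^1D$ | $^3F$ | $^1G$ |
|---|---|---|---|---|---|
| $a_L$ | 2/7 | 1/7 | −3/49 | −8/49 | 4/49 |
| $b_L$ | 2/7 | −4/21 | 4/49 | −1/49 | 1/441 |

Let $v$ be the monopole $1/r_>$ or any weighted average $\sum_Lx_Lv_L$. The form $(f|g)=\iint f(r)v(r,r')g(r')\,dr\,dr'$ is positive definite (Section S1).

Consider $N\ge2$ electrons with a radial one-electron Hamiltonian $h_r$. Let $\phi$ be the real, optimized single-shell function, and let $Y(r)=\int v(r,r')\phi(r')^2dr'$. We take $\phi$ to be the lowest eigenfunction of its mean-field operator, so that $T=h_r+(N-1)Y-\epsilon\ge0$ and $T\phi=0$. Measured from the single-shell energy, the radial Hamiltonian is

$$H_{\rm rad}=\sum_iT_i+W,\qquad W=\sum_{i<j}w(r_i,r_j), \tag{2}$$

where $w=v-Y(r)-Y(r')+(\phi^2|\phi^2)$. We write its lowest eigenvalue as $-D_N$ and call $D_N$ the double-shell energy.

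The model is $H=H_{\rm rad}+H_{\rm val}$. Here $H_{\rm val}$ is any Hamiltonian that conserves $N$ and acts on the spin-angular variables of the $d$ electrons and on the other active orbitals. It may contain ligand fields, term splittings, and exchange with ligand or $4s$ electrons. The model omits the radial dependence of those terms, and charge transfer into or out of the $d$ shell.

A small-active-space wavefunction has the form $\phi^{\otimes N}\otimes\Phi$. We call $R\otimes\Phi$ a *dressed state* when $R(r_1,\dots,r_N)$ is symmetric. All wavefunctions have definite total electron number and $S_z$.

In the large active space, the radial basis consists of $\phi$ and one real orthonormal partner $\chi$. With $f=\phi\chi\not\equiv0$ and $g=\chi^2-\phi^2$, define

$$\Delta=\langle\chi|T|\chi\rangle,\quad K=(f|f),\quad M=(f|g),\quad G=(g|g),$$

$$\Delta_*=\Delta-K-G/5,\qquad \Lambda=NK+G/4. \tag{3}$$

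Our explicit example is the *Slater pair*, $\phi\propto r^3e^{-\zeta r}$ and $\chi=(7-2\zeta r)\phi/\sqrt7$.

We denote one- and two-orbital von Neumann entropies by $s_d$, $s_{d'}$, and $s_{dd'}$. The mutual information is $I=s_d+s_{d'}-s_{dd'}$. Entanglement is measured by the relative entropy $\mathcal E=\min_\sigma{\rm Tr}\,\rho(\ln\rho-\ln\sigma)$, where $\rho$ is the two-orbital reduced density matrix (RDM) and $\sigma$ is separable. We write $\mathsf H$ for the Shannon entropy and $h(x)=\mathsf H(x,1-x)$.

## III. Results

We begin with energies and populations. Proofs are collected in Section V.

**Theorem 1.** *Suppose that either the radial basis is complete and the lowest level of $H_{\rm rad}$ is a discrete eigenvalue, or there are two shells and $\Delta_*>\Lambda/2$.*

*(a) The radial ground state $R$ is unique and symmetric, and $D_N>0$.*

*(b) If $\Phi$ is any small-active-space eigenstate with energy $E$, then $R\otimes\Phi$ is an exact eigenstate of $H$ with energy $E-D_N$. The lowest such state is the ground state whenever the radial gap exceeds the spectral width of $H_{\rm val}$.*

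*(c) At fixed $T$ and $w$, $D_{N+1}>D_N$, provided the hypothesis also holds for $N+1$.*

Thus, at fixed radial function, one shell places $d^{N+1}$ too high relative to $d^Ns^1$. This is the direction of the known bias toward $4s$ occupation [2,9].

**Theorem 2.** *In the two-shell case of Theorem 1, let $a=\Delta+(N-2)K+G/2$. Then*

$$\sqrt{a^2+\tfrac12N(N-1)K^2}-a\ \le\ D_N\ \le\ \tfrac12\Big[\Delta_*+\Lambda-\sqrt{\Delta_*(\Delta_*+2\Lambda)}\Big]. \tag{4}$$

*The probability $p$ that a given electron is in the less occupied natural shell obeys*

$$0<p\le\frac{\Lambda^2}{N\Delta_*(\Delta_*+2\Lambda)}. \tag{5}$$

For large $\Delta$, the two sides of Eq. (4) become $N(N-1)K^2/4\Delta$ and $\Lambda^2/4\Delta$. Both grow quadratically with the $d$ count.

For the Slater pair with the monopole interaction, $\Delta=2\zeta^2/7$, $K=33\zeta/1024$, and $G=K/2$. The hypothesis then holds for all $N\le10$ when $\zeta\ge0.7$. At $\zeta=2$ and $N=10$, Eq. (5) gives $p<0.017$.

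We turn to the entropies, starting with a statement that needs no model. Let $s_*$ be the Shannon entropy of the combined electron number and $S_z$ of the two orbitals $d$ and $d'$.

**Theorem 3.** *For any molecular wavefunction, $|s_d-s_{d'}|\le s_*$ and*

$$I-\min(s_d,s_{d'})\ \le\ \mathcal E\ \le\ I-\max(s_d,s_{d'})+s_*. \tag{6}$$

*In particular, if $s_*=0$, then $s_d=s_{d'}$ and $\mathcal E=I-s_d$.*

For a pair of definite occupancy, only the excess of $I$ over the one-orbital entropy is entanglement.

The model determines every quantity in Eq. (6). Fix one angular function. Let $\omega_0,\omega_\uparrow,\omega_\downarrow,\omega_2$ be its occupation probabilities in $\Phi$, so that $s^0=\mathsf H(\omega)$ is its entropy in the small active space. Take $d$ and $d'$ to have the natural radial functions of $R$. Let $\Gamma$ be the unit-trace two-electron RDM of $R$, with von Neumann entropy $S(\Gamma)$. Let $q$ be the probability that two given electrons are both in the second shell.

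**Theorem 4.** *For the two-shell eigenstates of Theorem 1, $s_{d'}=\mathsf H(\omega')$, where*

$$\omega'_2=\omega_2q,\qquad \omega'_\sigma=\omega_\sigma p+\omega_2(p-q)\quad(\sigma=\uparrow,\downarrow), \tag{7}$$

*and $\omega'_0$ is fixed by normalization. Replacing $(p,q)$ by $(1-p,\,1-2p+q)$ gives $s_d$. Moreover,*

$$s_{dd'}=s^0+(\omega_\uparrow+\omega_\downarrow)h(p)+\omega_2S(\Gamma), \tag{8}$$

$$|s_d-s_{d'}|\le s_*=s^0. \tag{9}$$

*The orbitals $d$ and $d'$ are entangled if and only if $\omega_2>0$.*

Three radial numbers, $p$, $q$, and $S(\Gamma)$, therefore convert the small-active-space occupation probabilities into the entropies of all five $d$–$d'$ pairs. Table I lists the main cases.

**Table I.** Exact values, with $s_2=\mathsf H(1-2p+q,\,p-q,\,p-q,\,q)\le2h(p)$.

| Occupancy in $\Phi$ | $s_d$ | $s_{d'}$ | $I$ | $\mathcal E$ |
|---|---|---|---|---|
| Empty | 0 | 0 | 0 | 0 |
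| $\omega_0=\omega_\uparrow=\frac12$ | $h(\frac{1-p}2)$ | $h(\frac p2)$ | $s_d+s_{d'}-\ln2-\frac12h(p)$ | 0 |
| $\omega_\uparrow=1$ | $h(p)$ | $h(p)$ | $h(p)$ | 0 |
| $\omega_2=1$ | $s_2$ | $s_2$ | $2s_2-S(\Gamma)$ | $s_2-S(\Gamma)>0$ |

Equation (9) relates two separate calculations and has no adjustable parameter. Table II tests it on the non-bonding orbitals of Ref. [9]. It holds as printed for 27 of the 36 pairs. Eight more exceed it by 0.01, which is within the rounding of the three entries.

The one violation is $d_{x^2-y^2}$ in NbH. It suggests that the orbital labeled $d'_{x^2-y^2}$ there correlates some other orbital.

**Table II.** Values $(s^0;\,s_d,\,s_{d'})$ from Tables II and III of Ref. [9]. The last column represents two pairs per molecule.

| | $x^2-y^2$ | $xy$ | $xz,\ yz$ |
|---|---|---|---|
| TiH | 0.69; 0.69, 0.03 | 0.69; 0.69, 0.02 | 0.69; 0.70, 0.02 |
| VH | 0.00; 0.05, 0.04 | 0.00; 0.01, 0.00 | 0.00; 0.06, 0.05 |
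| CrH | 0.01; 0.06, 0.05 | 0.00; 0.06, 0.05 | 0.00; 0.06, 0.05 |
| ZrH | 0.69; 0.69, 0.02 | 0.69; 0.69, 0.02 | 0.70; 0.70, 0.02 |
| NbH | **0.01; 0.01, 0.12** | 0.00; 0.01, 0.02 | 0.01; 0.04, 0.04 |
| MoH | 0.00; 0.03, 0.03 | 0.00; 0.03, 0.03 | 0.01; 0.04, 0.04 |
| FeO | 0.05; 0.12, 0.15 | 0.05; 0.07, 0.04 | |
| CoO | 0.06; 0.13, 0.10 | 0.09; 0.11, 0.05 | |
| NiO | 0.12; 0.12, 0.10 | 0.12; 0.12, 0.10 | |
| RuO | 0.03; 0.09, 0.07 | 0.02; 0.05, 0.03 | |
| RhO | 0.04; 0.08, 0.07 | 0.07; 0.09, 0.03 | |
| PdO | 0.01; 0.07, 0.06 | 0.01; 0.07, 0.06 | |

The second row of Table I accounts for TiH and ZrH. There $s_d=\ln2-O(p^2)$ barely changes, although $s_{d'}$ is appreciable.

If the two orbitals in FeO, CoO, RuO, and RhO are read as doubly and singly occupied, their $d'$ entropies should differ by at most a factor of two. The last three molecules comply within rounding, while FeO does not.

For the singly occupied orbitals of CrH, the theory gives $I=s_{d'}\approx0.05$, with no entanglement. To compare this with Ref. [9], we first need the normalization of its heatmaps.

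In the small active space of MoH, $s_\sigma=s_{\sigma^*}=0.17$, and the other five entropies sum to 0.04. Purity and subadditivity force $I_{\sigma\sigma^*}\ge0.33-0.065=0.265$, allowing for rounding. The reported maximum is about 0.16. The heatmaps therefore cannot show $I$ itself, but they fit the common convention $I/2$ [19]. In that convention our CrH value is 0.025, which is the maximum reported for Figure 2 of Ref. [9].

With more than two radial functions, let $\nu_0$ and $\nu_1$ be the natural occupations per electron of $d$ and $d'$. A singly occupied orbital then has

$$I=h(\nu_1)-(1-\nu_0)\,h\!\left(\frac{\nu_1}{1-\nu_0}\right). \tag{10}$$

Populating further shells lowers $I$ below $s_{d'}=h(\nu_1)$. This is consistent with the decrease seen in the full-space calculation on CrH [9].

We now address the static or dynamic origin of the effect. Define a *breathing state* as $\sum_kc_k\,u_k^{\otimes N_k}\otimes\Phi_k$, where the valence configurations $\Phi_k$ are orthonormal and each has its own radial function $u_k$. This expresses the purely static mechanism.

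**Theorem 5.** *(a) Every breathing state has $\langle W\rangle\ge0$. Every eigenstate in Theorem 1 has $\langle W\rangle\le-D_N<0$.*

*(b) In the two-shell case, let $\Phi$ be a determinant with $N$ parallel-spin $d$ electrons. Every pair among the $2N$ populated $d$ and $d'$ orbitals is separable. Nevertheless, the state is entangled across every bipartition of these orbitals.*

*(c) In the setting of (b), suppose $q\ge p^2$, as is true for large $\Delta$. Then a breathing state with three ligand configurations has exactly the same one- and two-orbital RDMs on these $2N$ orbitals.*

Part (c) explains why the ambiguity noted in Ref. [9] arises. No threshold on entropies or mutual information within a high-spin double shell can distinguish the two mechanisms.

Part (a) supplies a test that does. It needs only the two-electron RDM, and a negative value excludes pure breathing for any wavefunction. The test is analogous to spin-squeezing criteria [20].

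Finally, we restore the full Coulomb interaction in a free $d^N$ shell. Let $x_L=\langle\Phi|P^L_{12}|\Phi\rangle$ and $v=\sum_Lx_Lv_L$, and define $K_L=\iint fv_Lf$.

**Theorem 6.** *With the full interaction of Eq. (1):*

*(a) The energy of $R\otimes\Phi$ lies exactly $D_N$ below that of $\phi^{\otimes N}\otimes\Phi$. For any term of $d^2$, it is an exact eigenstate.*

*(b) For large $\Delta$, it recovers the fraction*

$$\eta=\frac{(\sum_Lx_LK_L)^2}{\sum_Lx_LK_L^2}$$

*of the second-order $d^2\to d'^2$ energy. For all radial functions, $1<K_P/K_F<7/2$, and hence $\eta\ge56/81$ for parallel spins. For the Slater pair, $\eta>0.84$ for every $d^N$ state and $\eta>0.98$ for parallel spins.*

*(c) For any two-shell $d^5\ {}^6S$ state with $S_z=5/2$, all pairs of natural orbitals are separable and $s_d=s_{d'}=h(p)$. For the lowest such state in real orbitals, as $\Delta\to\infty$ at fixed two-electron integrals,*

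$$\frac I{s_{d'}}\to1-\frac65\,\frac{(K_P-K_F)^2}{3K_P^2+7K_F^2}>\frac{29}{35}. \tag{11}$$

*For the Slater pair this limit exceeds 0.99.*

## IV. Discussion and Conclusions

The correlation within a double $d$ shell follows simple rules once radial and valence variables are separated. At fixed radial function its energy increases with the $d$ count. Its entropies are fixed by the valence occupancies and three radial numbers. Its origin at fixed $d$ count is dynamic, as certified by $\langle W\rangle<0$.

The theory also separates the early metals from the late ones. In a high-spin shell that is at most half filled, the $d$–$d'$ mutual information is classical and the entanglement is shared among more than two orbitals. Pairwise entanglement begins with double occupancy.

The scope of these results differs. Theorem 3 and the test in Theorem 5(a) apply to any molecular wavefunction, and Theorem 6 treats the full Coulomb interaction in a free shell. The remaining statements are exact for the model, and their support in molecules comes from two-decimal published data. We have not treated strongly covalent $\sigma$ orbitals or vibrational frequencies, and the difference between $3d$ and $4d$ metals enters only through the radial integrals.

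In practice, $s_*$ and $\langle W\rangle$ are available from the RDMs of an existing calculation. The first brackets the $d$–$d'$ entanglement, and the second tests its mechanism. A failure of Eq. (9), as in NbH, flags an added orbital that may not be acting as a second shell.

## V. Supplementary Material

### S1. Radial integrals

The Fourier transform of $e^{-(k+1/2)|\ln r-\ln r'|}$ gives, for real $f$,

$$J^k[f]\equiv\iint f(r)\frac{r_<^k}{r_>^{k+1}}f(r')\,dr\,dr'=\int\frac{2k+1}{y+k(k+1)}\,d\mu_f(t). \tag{12}$$

Here $y=t^2+\frac14$ and $d\mu_f=|\int fr^{-1/2+it}dr|^2\,dt/2\pi$. By Plancherel's theorem, the total mass of $\mu_f$ is $\int f^2dr$.

It follows that $\iint fv_Lf=\int m_L\,d\mu_f$, with

$$m_L=\frac1y+\frac{5a_L}{y+6}+\frac{9b_L}{y+20}.$$

This is positive by inspection for the monopole and for $L=S,D,G$. For the triplets,

$$m_P=\frac{30(y+4)}{y(y+6)(y+20)},\qquad m_F=\frac{60(y+14)}{7y(y+6)(y+20)}.$$

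All the kernels are therefore positive definite. Also, $m_P/m_F=\frac72(y+4)/(y+14)$ lies strictly between $1$ and $7/2$, and so does $K_P/K_F$.

For the Slater pair, put $\varrho=\phi^2$. Then $f=(r\varrho)'/\sqrt7$, and integration by parts gives $d\mu_f=y\,d\mu_\varrho/7$. Hence

$$7J^k[f]=(2k+1)\int\varrho^2dr-k(k+1)J^k[\varrho].$$

Direct integration gives $\int\varrho^2dr=231\zeta/1024$ and

$$J^k[\varrho]=3696\,\zeta\int_0^{1/2}z^{6+k}(1-z)^{5-k}dz.$$

The latter equals $2093\zeta/15360$ for $k=2$ and $91\zeta/1024$ for $k=4$. Therefore

$$(J^0,J^2,J^4)[f]=(165,\,227,\,185)\,\zeta/5120.$$

In the same unit $\zeta/5120$,

$$(K_S,K_P,K_D,K_F,K_G)\approx(282.7,\ 162.2,\ 166.2,\ 124.2,\ 184.0). \tag{13}$$

For the monopole, $(g|g)=\int Q^2r^{-2}dr$, where $Q=\int_0^rg=r\varrho(6-2\zeta r)/7$. Under the normalized weight $\varrho^2$, the variable $2\zeta r$ has mean $13/2$ and variance $13/4$. This gives $G=K/2$. Finally, $T\phi=0$ gives $\Delta=\frac12\int\phi^2[(\chi/\phi)']^2dr=2\zeta^2/7$.

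### S2. Theorems 1 and 2

For two shells, let $B=\sum_i|\phi\rangle\langle\chi|_i$ and $n=\sum_i|\chi\rangle\langle\chi|_i$. On the whole radial tensor space,

$$[B,B^\dagger]=N-2n,\qquad Bn=(n+1)B,\qquad B^\dagger B\le Nn.$$

The last relation is the Cauchy–Schwarz inequality. Equation (2) becomes

$$H_{\rm rad}=(\Delta-K)n+KB^\dagger B+\tfrac K2(B^2+B^{\dagger2})+M(B^\dagger n+nB)+\tfrac G2n(n-1).$$

We complete a square in the manner of Bogoliubov, with an extra term that absorbs the part proportional to $M$. For $0<\tau\le1$, set

$$\theta=\frac\tau{1+\tau},\qquad \kappa=\frac{2\theta(1-\theta)M^2}K,\qquad A=B+\tau B^\dagger+\frac{2\theta M}K(n-\theta).$$

Expanding $A^\dagger A$ gives the identity

$$H_{\rm rad}=\frac K{2\tau}A^\dagger A+(\Delta-K+K\tau)n-\frac{K(1-\tau)^2}{2\tau}B^\dagger B-\frac{\tau NK}2+\frac G2n(n-1)-\kappa(n-\theta)^2.$$

Positive definiteness gives $M^2\le KG$, so $\kappa\le2\theta(1-\theta)G\le G/2$. The last two terms together are therefore at least

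$$-\kappa(1-2\theta)n-\kappa\theta^2\ \ge\ -\frac G5n-\frac{\tau G}8.$$

Here we used $2\theta(1-\theta)(1-2\theta)\le1/(3\sqrt3)<1/5$ and $2\theta^3(1-\theta)=2\tau\theta^2(1-\theta)^2\le\tau/8$. Dropping positive terms leaves

$$H_{\rm rad}\ge\Big[\Delta_*-\frac{\Lambda(1-\tau)^2}{2\tau}\Big]n-\frac{\tau\Lambda}2. \tag{14}$$

*Theorem 1(a).* The state $\phi^{\otimes N}$ has zero mean energy and is not an eigenstate, because it couples to double excitations through $K>0$. Hence $D_N>0$.

In a complete basis, the ground state of a Schrödinger operator on the connected domain $(0,\infty)^N$ is unique and positive [21]. It is therefore symmetric.

For two shells, Eq. (14) at $\tau=1$ shows that $H_{\rm rad}\ge\Delta_*-\Lambda/2>0$ on the complement of $\phi^{\otimes N}$. The negative eigenvalue is thus simple, and its eigenvector overlaps $\phi^{\otimes N}$. A permutation can only multiply this eigenvector by a sign, and the overlap forces that sign to be $+1$.

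*Theorem 1(b).* The state $R\otimes\Phi$ is antisymmetric, and the two parts of $H$ act on separate factors. It is therefore an eigenstate with energy $E-D_N$.

The projector $|R\rangle\langle R|$ commutes with $H$ and with permutations. On its complement, the energy is at least $-D_N$ plus the radial gap plus the lowest eigenvalue of $H_{\rm val}$. Here the spectrum and width of $H_{\rm val}$ refer to spin-angular functions of all permutation symmetries. This proves the ground-state claim.

*Theorem 1(c).* The kernel $w$ averages to zero over $\phi^2$ in either argument. Thus $R\otimes\phi$ is an $(N+1)$-electron radial trial function with energy $-D_N$. If it were the ground state, it would be symmetric and hence equal to $\phi^{\otimes(N+1)}$. This contradicts $D_N>0$.

*Theorem 2.* The normalized symmetric states with $n=0$ and $n=2$ have energies $0$ and $2a$. Their coupling is $K\sqrt{N(N-1)/2}$. Diagonalizing this $2\times2$ block gives the lower bound in Eq. (4).

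Let $\bar n=\langle n\rangle_R$. Taking $\tau=\sqrt{\bar n/(\bar n+1)}$ in Eq. (14) gives

$$0<D_N\le\Lambda\sqrt{\bar n(\bar n+1)}-(\Delta_*+\Lambda)\bar n.$$

Maximizing the right side over $\bar n$ gives the upper bound in Eq. (4). Its positivity gives $\bar n\le\Lambda^2/[\Delta_*(\Delta_*+2\Lambda)]$.

Since $p$ is the smallest eigenvalue of the unit-trace one-electron RDM of $R$, we have $Np\le\bar n$. If $p=0$, then $R=u^{\otimes N}$ for some $u$. Such a state has non-negative energy, because $T\ge0$ and

$$\langle uu|w|uu\rangle=\big(|u|^2-\phi^2\,\big|\,|u|^2-\phi^2\big)\ge0. \tag{15}$$

Hence $p>0$. ∎

### S3. Theorems 3 and 4

*Theorem 3.* Let $\alpha,\beta\in\{0,\uparrow,\downarrow,2\}$ be the occupations of $d$ and $d'$, distributed according to the diagonal of $\rho$. Let $c$ be their combined electron number and $S_z$. The one-orbital RDMs are diagonal, so $s_d=\mathsf H(\alpha)$ and $s_{d'}=\mathsf H(\beta)$.

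Any two of $\alpha,\beta,c$ determine the third. Consequently,

$$\max(s_d,s_{d'})\le\mathsf H(\alpha,\beta)\le\min(s_d,s_{d'})+s_*,$$

which proves the first claim.

The diagonal of $\rho$ is a separable state. Using it as $\sigma$, as for maximally correlated states [22], gives $\mathcal E\le\mathsf H(\alpha,\beta)-s_{dd'}$ and hence the upper bound in Eq. (6). The lower bound is the inequality $\mathcal E\ge\max(s_d,s_{d'})-s_{dd'}$ of Ref. [23]. ∎

*Theorem 4.* In second quantization, dressing maps each string of $d$ creation operators as

$$d^\dagger_{\mu_1}\cdots d^\dagger_{\mu_N}\ \mapsto\ \sum_{k_1\dots k_N}R_{k_1\dots k_N}\,d^\dagger_{k_1\mu_1}\cdots d^\dagger_{k_N\mu_N}.$$

The $\mu_i$ are distinct spin-angular labels, and the $k_i$ are radial labels. The number of electrons with each spin-angular label is unchanged. Hence $s_*=s^0$, and Eq. (9) follows from Theorem 3. This argument also covers a superposition of different $d$ counts, each dressed with its own $R$.

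Now trace out everything except the chosen angular function. Sectors with different electron number or $S_z$ do not interfere. Within a sector, remainders with different determinants or radial labels are orthogonal. With $\gamma$ the unit-trace one-electron RDM of $R$, this leaves

$$\rho=\omega_0\ \oplus\ \omega_\uparrow\gamma\ \oplus\ \omega_\downarrow\gamma\ \oplus\ \omega_2\Gamma, \tag{16}$$

where $\Gamma$ acts on the states $d^\dagger_{k\uparrow}d^\dagger_{l\downarrow}|0\rangle$.

In natural orbitals, $\gamma={\rm diag}(1-p,p)$, and the diagonal of $\Gamma$ is $(1-2p+q,\,p-q,\,p-q,\,q)$. The marginals of Eq. (16) give Eq. (7), and its entropy is Eq. (8). With more shells and $\omega_\uparrow=1$, the two-orbital spectrum is $(\nu_0,\nu_1,1-\nu_0-\nu_1)$, which gives Eq. (10).

If $\omega_2=0$, then $\rho$ is diagonal in the occupation basis and is separable.

Suppose $\omega_2>0$. The matrix $\Gamma$ is supported on symmetric functions. If it were diagonal in the product basis, it would be a mixture of $dd$ and $d'd'$. Equation (15) would then give $\langle W\rangle\ge0$, contradicting $D_N>0$.

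So $\rho$ has a nonzero element between two different states $|\alpha,\beta\rangle$ and $|\alpha',\beta'\rangle$, each with two electrons and $S_z=0$. Partial transposition moves this element between $|\alpha,\beta'\rangle$ and $|\alpha',\beta\rangle$. At least one of these has more than two electrons or two parallel spins, and so has zero probability in Eq. (16). The partial transpose has a negative $2\times2$ principal minor, and $\rho$ is entangled. ∎

### S4. Theorem 5

(a) The operator $W$ acts only on radial variables, so cross terms between different $\Phi_k$ vanish. The diagonal terms are non-negative by Eq. (15). For the eigenstates, $\langle W\rangle=-D_N-\sum_i\langle T_i\rangle\le-D_N$.

(b) Each populated angular function carries exactly one electron. The RDM of partner orbitals is diagonal by Eq. (16). For two orbitals with different angular functions, their traced-out partners record their occupations, so that RDM is also diagonal. All pairs are thus separable.

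A bipartition that separates two partners is entangled, because the state is pure and their occupations are anticorrelated with $0<p<1$. Any other bipartition separates two whole angular functions. Factorization across it would give $\Gamma=\gamma\otimes\gamma$. Equation (15), with $|u|^2$ replaced by the density of $\gamma$, would then give $\langle W\rangle\ge0$, contradicting (a).

(c) The diagonal RDMs in (b) depend only on $p$ and $q$. Attach three orthonormal ligand configurations to the same $d$ determinant. Give the first the radial function $d$ and weight $1-p^2/q$. Give the other two the radial functions

$$\sqrt{1-q/p}\;d\ \pm\ \sqrt{q/p}\;d',$$

each with weight $p^2/2q$. The $d$–$d'$ coherences cancel, and the one- and two-electron probabilities of the second shell are $p$ and $q$. The RDMs therefore coincide.

For large $\Delta$, first-order perturbation theory gives $q\sim K^2/4\Delta^2$ and $p\sim(N-1)q$. Hence $q\ge p^2$. ∎

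### S5. Theorem 6

(a) Averaging $\sum_Lv_LP^L_{ij}$ over $\Phi$ gives $v$ for every pair. The energy of a dressed state is therefore the expectation of Eq. (2), up to the single-shell constant. For a term of $d^2$, $\Phi$ is an eigenvector of each $P^L_{12}$, so the dressed state is an exact eigenstate.

(b) Acting on $\phi^{\otimes N}\otimes\Phi$, the interaction promotes the pair $i,j$ to $\chi\chi$ with spin-angular factor $\sum_LK_LP^L_{ij}\Phi$. Different pairs give orthogonal radial factors. The leading pair energy is thus $\binom N2\sum_Lx_LK_L^2/2\Delta$. The model gives $\binom N2K^2/2\Delta$ with $K=\sum_Lx_LK_L$, and the ratio is $\eta$.

Suppose all contributing $K_L$ lie in $[k_-,k_+]$. Averaging $(k_+-K_L)(K_L-k_-)\ge0$ gives the Kantorovich inequality,

$$\sum_Lx_LK_L^2\le(k_++k_-)K-k_+k_-\le\frac{(k_++k_-)^2}{4k_+k_-}K^2.$$

For parallel spins only $P$ and $F$ contribute, and $k_+/k_-<7/2$ gives $\eta\ge56/81$. The Slater-pair values follow from Eq. (13).

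(c) Rotational invariance makes the one-electron RDM the product of $\gamma$ and the angular identity. The natural occupations are therefore $1-p$ and $p$, and $s_d=s_{d'}=h(p)$. With all spins parallel, the only possible coherence between two orbitals is an off-diagonal element of the one-electron RDM, which vanishes. All pairs are separable.

Let $\ell$ be the probability that $d$ and $d'$ are both occupied. Then

$$I=2h(p)-\mathsf H(1-p-\ell,\ p-\ell,\ \ell,\ \ell). \tag{17}$$

There is just one singly excited $^6S$ state. It is a rotation of $\phi$ into $\chi$, so its coupling to the reference vanishes by stationarity. The first-order correction therefore contains only double excitations, and the natural radial functions differ from $\phi,\chi$ by $O(\Delta^{-2})$.

On the ten antisymmetric angular pairs, the amplitude matrix is $-\hat K/2\Delta$, where $\hat K=K_F+(K_P-K_F)\Pi$ and $\Pi$ projects on $L=1$. Let $Q$ project on pairs containing the chosen real orbital $m$. To leading order,

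$$p=\frac25\,\frac{3K_P^2+7K_F^2}{4\Delta^2},\qquad \ell=\frac{(K_P-K_F)^2}{4\Delta^2}\,{\rm Tr}\,[Q\Pi(1-Q)\Pi].$$

The range of $\Pi$ has an orthonormal basis $e_j$ with pair coefficients $(iL_j)_{mm'}/\sqrt5$, for $j=x,y,z$. Hence $\langle e_j|Q|e_k\rangle=\langle m|L_jL_k|m\rangle/5$. This matrix is diagonal. Its entries are $(3,3,0)/5$ for $d_{z^2}$, and a permutation of $(1,1,4)/5$ for the other real orbitals.

In both cases the trace in $\ell$ equals $6/5-18/25=12/25$. Therefore

$$\frac\ell p\to\frac65\,\frac{(K_P-K_F)^2}{3K_P^2+7K_F^2}.$$

As $p\to0$, Eq. (17) gives $I/h(p)\to1-\ell/p$, which is the limit in Eq. (11). The function $(z-1)^2/(3z^2+7)$ increases for $z>1$ and equals $1/7$ at $z=7/2$. This gives the bound $29/35$. Equation (13) gives $\ell/p\to0.0093$ for the Slater pair. ∎

## VI. Data Availability Statement

No electronic structure calculations were performed for this work. All molecular data are quoted from Ref. [9].
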